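# Non-standard Yukawa couplings and the mass of the next particle

Claude

*Autonomous unpublished manuscript*

**Abstract.** A deviation of a Higgs Yukawa coupling from its Standard Model value is expected to signal new particles. Here I prove an upper bound on the mass of the lightest of them. It holds at tree level in renormalisable theories with any number of scalars and vector-like fermions, provided that the vacuum is stable and breaks hypercharge only through doublets. It involves no expansion in the heavy masses and also covers flavour-changing and CP-violating couplings. Its leading coefficient is optimal for every strength of the new interactions. For example, a fractional deviation δ in the muon coupling requires a neutral scalar or a charged lepton below about 19 TeV/√δ if the couplings are at most one. The figure is about 180 TeV/√δ if they are limited only by tree-level unitarity.

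## 1 Introduction

The case for measuring Higgs couplings often rests on a promise: if one of them differs from its Standard Model (SM) value, then a new particle cannot be arbitrarily far away. The purpose of this paper is to make that promise exact for the Yukawa sector.

Write the interaction of the Higgs boson with the fermion mass eigenstates as

$$
\mathcal L\supset-\,c_{ij}\,h\,\bar f_{Li}f_{Rj}+\text{h.c.},\qquad \kappa_f\equiv\frac{v\,c_{ff}}{m_f}, \tag{1}
$$

with $v\simeq246$ GeV. In the SM, $v\,c_{ij}=m_i\delta_{ij}$. Salam [1] argued that establishing this relation for all nine charged fermions should be a central goal of the field, and he left open the question of what precision to aim for. One way to answer it is to determine the largest deviation that can arise when all new particles are heavier than some mass $M$.

Power counting gives $m_f|\kappa_f-1|\propto v^3/M^2$, and two lines of work go further. The first finds the energy at which amplitudes of the low-energy theory violate tree unitarity. It began with Appelquist and Chanowitz [2], was extended to higher multiplicities [3] and to anomalous Higgs couplings [4], and has recently been carried out systematically at dimension six [5]. The outcome is the energy at which an effective description fails. It is not the mass of a particle, and it does not improve when the underlying theory is weakly coupled.

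The second line works with explicit particles. The tree-level contributions to the dimension-six Yukawa operator are known [6], and the simplified models that generate them have been studied in detail for the light fermions [7]. Unitarity and vacuum stability have been used to bound the mass of a second Higgs boson numerically in particular models [8]. For theories with only new fermions, one can estimate the scale at which bosons must appear [9]. These results leave open what happens when many fields contribute together, or when dimensionful cubic couplings are as large as stability allows.

To my knowledge, there has been no bound on the particle mass that is uniform in the field content, nor a determination of the best coefficient. I state such a bound in section 2 and prove it in sections 3 and 4. Section 5 gives models that saturate it, and section 6 returns to the question of precision.

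## 2 The Higgs Yukawa sector beyond the Standard Model

### 2.1 Theories and couplings

Consider a renormalisable theory with the SM gauge group and finitely many additional scalars and fermions, in arbitrary representations. Everything below is at tree level. Collect the canonically normalised real components of the neutral, colourless scalars in a vector $x$. Choose one species of charged fermion (leptons, up-type quarks or down-type quarks), and collect all fields with its charge and colour in $\psi_{L,R}$. The relevant terms are

$$
-\mathcal L= V(x)+\Big(\bar\psi_L\big[\mathcal M_0+Y(x)\big]\psi_R+\text{h.c.}\Big),
$$

where $Y(x)$ is a complex matrix linear in $x$. I make three assumptions.

1. The vacuum is a global minimum of $V$. Only doublets and fields of zero hypercharge have expectation values, and $v$ denotes the total doublet expectation value.
2. The additional fermions are vector-like.
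3. Apart from the Higgs boson, the neutral Goldstone boson and the three known generations, all mass eigenstates in $x$ and $\psi$ have mass at least $M$, where $M>m_h$.

Neither CP nor any flavour symmetry is assumed.

Two numbers measure the strength of the interactions. With $V_4$ the quartic part of $V$, they are

$$
g^2=8\max_{|x|=1}V_4(x),\qquad y^2=\max_{|x|=1}\operatorname{Tr}\,Y(x)^\dagger Y(x), \tag{2}
$$

where the trace does not include colour. In the SM, $g$ equals $g_h\equiv m_h/v\simeq0.51$, and for up-type quarks $y\simeq m_t/v$. We will see that $g\ge g_h$ in general. No separate limit is placed on cubic scalar couplings. I also define

$$
\hat g=\sqrt{g^2-g_h^2},\qquad g_*=\max(g,y),\qquad \epsilon=\frac{g_*v}{M},
$$

and

$$
F(y,g)=\max_{0\le a\le y}\Big[a^2\sqrt{y^2-a^2}+\hat g\,y\,a\Big]+\hat g\,(g+g_h)\,y . \tag{3}
$$

The three terms will come from mixing with heavy fermions, from mixing with fermions and scalars together, and from scalar mixing alone.

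### 2.2 The bound

Fix the sign of $h$ so that it overlaps positively with the doublet expectation value. The main result is then the following.

> **Theorem.** Under assumptions 1–3, if $M\ge5g_*v$, then for all generations $i,j$,
>
> $$
> \big|v\,c_{ij}-m_i\delta_{ij}\big|\le\frac{v^2}{M(M-2g_*v)}\Big[v\,F(y,g)+\max(m_i,m_j)\big(y^2+\tfrac12\hat g^2\big)\Big]. \tag{4}
> $$
>
> For no $y>0$ and $g\ge g_h$ can $F(y,g)$ be replaced by a smaller number.

Setting $i=j$ and solving for $M$ gives a statement about particles. If $\delta=|\kappa_f-1|$ is non-zero, there is a new neutral colourless scalar, or a new fermion with the charge and colour of $f$, whose mass satisfies

$$
M\le\max\Big\{5g_*v,\ \ 2g_*v+\frac{\Lambda_f}{\sqrt\delta}\Big\},\qquad
\Lambda_f^2=v^2\Big[\frac{vF}{m_f}+y^2+\tfrac12\hat g^2\Big]. \tag{5}
$$

The right-hand side increases with $y$ and $g$, so any upper limits on these couplings may be substituted.

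The proof relies on the centre of $SU(2)_L$, which acts as a parity $\Gamma=(-1)^{2T}$. I call fields of half-integer isospin *odd* and those of integer isospin *even*. Neutral fields of zero hypercharge are even. Shifting away their expectation values therefore preserves $\Gamma$, and it leaves $V_4$ and $Y$ unchanged. After the shift the vacuum lies at $x=vn$, with $n$ an odd unit vector. I add a constant to the potential so that

$$
V\ge0,\qquad V(vn)=V(-vn)=0 .
$$

## 3 The scalar sector

The main difficulty is to bound the admixture of other odd fields in the Higgs boson. These fields can couple directly to the light fermions, so we need their admixture to be of order $1/M^2$. Yet the cubic couplings that generate it can themselves grow with $M$. What controls them is the presence of two global minima, at $\pm vn$.

### 3.1 An inequality from the two vacua

Let $K(x,x')$ be the Hessian of $V$ at $vn$, and write $K(x)=K(x,x)$. Along the line through the two minima, $V(tn)=V_4(n)(t^2-v^2)^2$. Hence $K(n)=8v^2V_4(n)\le g^2v^2$. By the Cauchy–Schwarz inequality, the quadratic form

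$$
J(x)=g^2v^2K(x)-K(n,x)^2
$$

is then non-negative. Let $\sigma$ be even, let $u$ be odd and orthogonal to $n$, and let $p=\tau n+\sigma$ with $\tau$ real. I claim that

$$
|K(p,u)|\le|\sigma|\sqrt{J(u)}+|u|\sqrt{J(p)} . \tag{6}
$$

The derivation uses a theorem of Hilbert [10]: a non-negative real polynomial of degree at most four in two variables is a sum of three squares of real polynomials of degree at most two. It will be applied only on a plane, so the full potential need not be a sum of squares.

We may take $u\ne0$. Put $r=|\sigma+u|$ and $n'=(\sigma+u)/r$. Hilbert's theorem gives $V(tn+zn')=|P(t,z)|^2$, where $P$ is a quadratic polynomial with values in $\mathbb R^3$. Since $P$ vanishes at $(\pm v,0)$, it has the form

$$
P=q\,(t^2-v^2)+z\,(\ell+t\,q')+z^2q'' .
$$

Comparing quartic terms with Eq. (2) gives $|qt^2+q'tz+q''z^2|\le(g/\sqrt8)(t^2+z^2)$. For any unit vector $\omega\in\mathbb R^3$, the symmetric matrix

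$$
\begin{pmatrix}\omega\cdot q&\omega\cdot q'/2\\ \omega\cdot q'/2&\omega\cdot q''\end{pmatrix}
$$

therefore has operator norm at most $g/\sqrt8$. The length of its first column obeys the same bound, so for every $w\in\mathbb R^3$,

$$
(w\cdot q')^2\le\tfrac12g^2|w|^2-4(w\cdot q)^2 . \tag{7}
$$

Now define

$$
w_\pm=2v\tau q+r(\ell\pm vq').
$$

These are the derivatives of $P$ at $(\pm v,0)$ in the directions $(\pm\tau,r)$. The parity $\Gamma$ maps the point $-vn$ to $vn$, and the direction $-\tau n+\sigma+u$ to $p-u$. At a zero of $P$, the Hessian of $|P|^2$ is $2|dP|^2$. Evaluating it at the two minima gives

$$
K(p\pm u)=2|w_\pm|^2,\qquad K(n,p\pm u)=4v\,q\cdot w_\pm .
$$

Eq. (7) thus reads $4v^2(w_\pm\cdot q')^2\le J(p\pm u)$. Furthermore,

$$
4K(p,u)=K(p+u)-K(p-u)=4vr\,q'\cdot(w_++w_-).
$$

It follows that

$$
|K(p,u)|\le\frac r2\Big[\sqrt{J(p+u)}+\sqrt{J(p-u)}\Big]\le r\sqrt{J(p)+J(u)} .
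$$

Finally, replace $u$ by $\rho u$ with $\rho>0$. This gives

$$
K(p,u)^2\le\big(|\sigma|^2/\rho^2+|u|^2\big)\big(J(p)+\rho^2J(u)\big),
$$

and the infimum over $\rho$ yields Eq. (6).

### 3.2 The composition of the Higgs boson

From now on let $\epsilon\le1/5$. Decompose the unit eigenvector of $K$ that describes the Higgs boson as

$$
\xi=\xi_0\,n+\sigma+u,\qquad \xi_0\ge0,
$$

with $\sigma$ even, and $u$ odd and orthogonal to $n$. By assumption 1, the neutral Goldstone direction is $T_3n$, which is odd. It is orthogonal to $n$, $\xi$ and $\sigma$, and hence also to $u$.

Assumption 3, applied to $n$, gives

$$
g^2v^2\ge K(n)\ge m_h^2\,\xi_0^2+M^2(1-\xi_0^2).
$$

This shows that $g\ge g_h$, and that

$$
1-\xi_0^2=|\sigma|^2+|u|^2\le\theta^2\equiv\frac{\hat g^2v^2}{M^2-m_h^2}\le\epsilon^2 . \tag{8}
$$

Since $m_h\le gv\le\epsilon M$, we also have $\theta\le\hat gv/(M\sqrt{1-\epsilon^2})$.

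Next suppose that $u\neq0$, and put $k=K(u)$ and $\eta=\sqrt{1-|u|^2}$. Because $u\cdot\xi=|u|^2$, assumption 3 gives $\sqrt k\ge M\eta|u|$. With $p=\xi-u$, the eigenvalue equation gives $k=m_h^2|u|^2-K(p,u)$.

To apply Eq. (6), note that $\sqrt J$ is a seminorm, so $\sqrt{J(p)}\le\sqrt{J(\xi)}+\sqrt{J(u)}$. The two terms obey

$$
J(\xi)=m_h^2\big(g^2v^2-m_h^2\xi_0^2\big)\le m_h^2M^2\theta^2,\qquad J(u)\le g^2v^2k .
$$

Consequently

$$
k\le m_h^2|u|^2+gv\sqrt k\,\big(\theta+|u|\big)+m_hM\theta\,|u| .
$$

Multiply by $\eta/(M\sqrt k)$, and use $\sqrt k\ge M\eta|u|$ on both sides together with $\eta\le1$. The result is

$$
|u|\Big(\eta^2-\frac{m_h^2}{M^2}-\frac{gv}{M}\Big)\le\theta\,\frac{gv+m_h}{M}.
$$

The bracket is at least $1-\epsilon-2\epsilon^2=(1-2\epsilon)(1+\epsilon)$. Since $(1+\epsilon)\sqrt{1-\epsilon^2}\ge1$ in our range, we obtain

$$
|u|\le\frac{\hat g\,(g+g_h)\,v^2}{M^2(1-2\epsilon)} . \tag{9}
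$$

## 4 The fermion sector

### 4.1 Mixing with heavy states

Split the left-handed and right-handed fields into their odd ($o$) and even ($e$) parts. The mass matrix becomes

$$
\mathcal M=\mathcal M_0+vY(n)=\begin{pmatrix}\mathcal M_o&vA\\ vB&\mathcal M_e\end{pmatrix}.
$$

I write $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. With $a=\|A\|_F$ and $b=\|B\|_F$, Eq. (2) gives $a^2+b^2\le y^2$. By assumption 2, $\mathcal M_e$ has three more columns than rows, and $\mathcal M_o$ has three more rows than columns.

We first need to relate these blocks to the physical masses. For an even right-handed vector $\chi$,

$$
|\mathcal M\chi|^2\le|\mathcal M_e\chi|^2+v^2y^2|\chi|^2 .
$$

By the min–max principle, the $l$th smallest eigenvalue of $\mathcal M^\dagger\mathcal M$ exceeds that of $\mathcal M_e^\dagger\mathcal M_e$ by at most $v^2y^2$. Taking $l\le3$ shows that $m_i\le vy$. Taking $l=4$ shows that $\mathcal M_e$ has full rank, with all its non-zero singular values at least

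$$
M'=M\sqrt{1-\epsilon^2}.
$$

The same argument applied to $\mathcal M^\dagger$ on odd left-handed vectors gives the same conclusion for $\mathcal M_o$. In particular, $\mathcal M_o$ and $\mathcal M_e^\dagger$ are injective.

Let $L$ and $R$ be the matrices whose three orthonormal columns are the light mass eigenstates, and let $m=\operatorname{diag}(m_1,m_2,m_3)$. The equations $\mathcal MR=Lm$ and $\mathcal M^\dagger L=Rm$ read

$$
\mathcal M_oR_o+vAR_e=L_om,\qquad \mathcal M_e^\dagger L_e+vA^\dagger L_o=R_em, \tag{10}
$$

$$
\mathcal M_eR_e+vBR_o=L_em,\qquad \mathcal M_o^\dagger L_o+vB^\dagger L_e=R_om. \tag{11}
$$

Let $\Pi_L$ and $\Pi_R$ be the orthogonal projectors onto the ranges of $\mathcal M_o$ and $\mathcal M_e^\dagger$. The mixing with heavy states is measured by

$$
s^2=\|R_o\|^2+\|L_e\|^2,\qquad s'^2=\|\Pi_LL_o\|^2+\|\Pi_RR_e\|^2 .
$$

By Eq. (11), each of $M'\|\Pi_RR_e\|$ and $M'\|\Pi_LL_o\|$ is at most $vy(\|R_o\|+\|L_e\|)$. Therefore $M's'\le2vy\,s$.

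Now multiply the two equations in (10) by $\Pi_L$ and $\Pi_R$ respectively. Splitting $R_e$ and $L_o$ with the same projectors gives

$$
M'\|R_o\|\le v\,\|\Pi_LA(1-\Pi_R)\|_F+vy\big(\|\Pi_LL_o\|+\|\Pi_RR_e\|\big),
$$

$$
M'\|L_e\|\le v\,\|(1-\Pi_L)A\Pi_R\|_F+vy\big(\|\Pi_LL_o\|+\|\Pi_RR_e\|\big).
$$

The two blocks of $A$ that appear here are disjoint, so their squared norms add up to at most $a^2$. The triangle inequality then gives $M's\le va+2vy\,s'$. Eliminating $s'$, we find

$$
s\le\frac{va\sqrt{1-\epsilon^2}}{M(1-5\epsilon^2)} . \tag{12}
$$

### 4.2 The Higgs coupling

The coupling matrix in Eq. (1) is

$$
c=L^\dagger Y(\xi)R=\xi_0L^\dagger Y(n)R+L^\dagger Y(\sigma)R+L^\dagger Y(u)R .
$$

The first equation in (10) and the second in (11) give two expressions for $L_o^\dagger\mathcal M_oR_o$. Equating them yields

$$
vL_o^\dagger AR_e-vL_e^\dagger BR_o=L_o^\dagger L_o\,m-m\,R_o^\dagger R_o .
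$$

Using $L_o^\dagger L_o=1-L_e^\dagger L_e$, we obtain the exact identity

$$
vL^\dagger Y(n)R=m-L_e^\dagger L_e\,m-m\,R_o^\dagger R_o+2vL_e^\dagger BR_o . \tag{13}
$$

Relations of this kind are familiar from models with a pair of vector-like leptons [11].

The last term in Eq. (13) has norm at most $2vb\|L_e\|\|R_o\|\le vb\,s^2$. The matrix $Y(\sigma)$ is block diagonal, so it connects only $L_o$ to $R_o$ and $L_e$ to $R_e$. The Cauchy–Schwarz inequality then gives $\|L^\dagger Y(\sigma)R\|\le y|\sigma|s$. Lastly, $\|L^\dagger Y(u)R\|\le y|u|$. Altogether,

$$
|v\,c_{ij}-m_i\delta_{ij}|\le v\big(bs^2+y|\sigma|s+y|u|\big)+\max(m_i,m_j)\big(s^2+1-\xi_0\big). \tag{14}
$$

Put $\zeta=v^2/[M^2(1-2\epsilon)]$. For $\epsilon\le1/5$ we have $(1-5\epsilon^2)^2\ge1-10\epsilon^2\ge1-2\epsilon$. Eqs. (8), (9) and (12) therefore give

$$
s^2\le a^2\zeta,\qquad|\sigma|s\le\hat g\,a\,\zeta,\qquad|u|\le\hat g(g+g_h)\,\zeta,\qquad 1-\xi_0\le\frac{\theta^2}{2-\epsilon^2}\le\tfrac12\hat g^2\zeta .
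$$

Inserting these in Eq. (14), with $a\le y$ and $b\le\sqrt{y^2-a^2}$, proves Eq. (4).

## 5 Models that saturate the bound

One might worry that the three contributions to $F$ cannot be maximal simultaneously. The following models show that they can.

Take two doublets $H$ and $\Phi$, each written as a vector in $\mathbb R^4$, and a real singlet $S$. Define $\cos\alpha=\hat g/g$, $\sin\alpha=g_h/g$ and

$$
U=|H|^2-|\Phi|^2-S^2-v^2,\qquad W=2H\cdot\Phi .
$$

The potential is

$$
V=\frac{g^2}{8}\Big[\Big(U\cos\alpha+W\sin\alpha+\frac{2M}{g}S\Big)^2+\big(U\sin\alpha-W\cos\alpha\big)^2+\Big|2SH+\frac{2M}{g}\Phi\Big|^2\Big]. \tag{15}
$$

It is gauge invariant and non-negative, and it vanishes at $H=vn$, $\Phi=S=0$. Since $W^2\le4|H|^2|\Phi|^2$, its quartic part is at most $(g^2/8)(|H|^2+|\Phi|^2+S^2)^2$, with equality along $H$. Thus $g$ agrees with Eq. (2).

Let $h_1$ and $h_2$ be the fluctuations of $H$ and $\Phi$ along $n$. The Hessian in the variables $(h_1,h_2,S)$ is

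$$
K=(\hat gv\,h_1+m_hh_2+MS)^2+(m_hh_1-\hat gv\,h_2)^2+(gvS+Mh_2)^2 .
$$

At large $M$, one eigenvalue tends to $m_h^2$, and all other physical scalars have mass $M+O(v)$. To leading order in each component, the light eigenvector is

$$
(h_1,h_2,S)=\Big(1,\ \frac{\hat g(g+g_h)v^2}{M^2},\ -\frac{\hat gv}{M}\Big). \tag{16}
$$

For the fermions, add a vector-like doublet $D$ and a vector-like singlet $E$, with the quantum numbers of the SM multiplets that contain $f_L$ and $f_R$. Let $a$ be the maximiser in Eq. (3), and let $b=\sqrt{y^2-a^2}$. With $t=v+h_1$, take the field-dependent mass matrix in the basis $(f,D,E)$ to be

$$
\begin{pmatrix}
y_0t+y\,h_2& yS/\sqrt2& at/\sqrt2\\
at/\sqrt2& M&0\\
yS/\sqrt2& b\,t& M
\end{pmatrix}. \tag{17}
$$

Each entry comes from a gauge-invariant mass or Yukawa term. The other two generations may be given arbitrarily small couplings. For $y_0=0$, the parameter $y$ agrees with Eq. (2). The heavy fermions have mass $M+O(v)$.

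The light mass is the Schur complement of the heavy block, multiplied by a wave-function factor $1+O(v^2/M^2)$. That complement is

$$
y_0t+y\,h_2-\frac{ya\,St}{M}+\frac{a^2b\,t^3}{2M^2}.
$$

Differentiating along the direction (16) gives

$$
v\,c_{ff}-m_f=\frac{v^3}{M^2}\Big[a^2b+\hat g\,y\,a+\hat g(g+g_h)y+O\Big(\frac{m_f}{v}\Big)+O\Big(\frac vM\Big)\Big]. \tag{18}
$$

For $y_0=0$ we have $m_f=O(v^3/M^2)$, and the ratio of the two sides of Eq. (4) tends to one as $M\to\infty$. This completes the proof of the theorem.

A non-zero $y_0$ reproduces any prescribed light mass, and changes $y$ and the bracket in Eq. (18) only by $O(m_f/v)$. At large $M$, the bound is therefore essentially attained for every charged fermion other than the top quark.

Two further remarks are in order. Without extra scalars, $\hat g=0$ and $F=2y^3/(3\sqrt3)$. The extremal model with $y_0=0$ then has $\kappa_f\to3$. It is the simplest case of the Higgs-dependent Yukawa couplings of Babu and Nandi and of Giudice and Lebedev [12].

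Secondly, global stability cannot be weakened to local stability. Add $\beta M\,S\,H\cdot\Phi$ to Eq. (15), with $\beta$ fixed and $\hat g>0$. At large $M$ the vacuum remains a local minimum, and $g$ and $y$ are unchanged. However, the $h_2$ component in Eq. (16) shifts by $\beta\hat gv^2/M^2$, and $\beta$ can be as large as we please.

## 6 Precision and mass reach

### 6.1 Numerical values

To remove all dependence on unknown couplings, we can impose the usual tree-unitarity condition $|\mathrm{Re}\,a_0|\le1/2$ at high energy, neglecting gauge couplings [13]. Two elastic channels suffice.

For a pair of identical scalars along a unit vector $x$, the $s$-wave amplitude is $a_0=-24V_4(x)/(32\pi)$. For the fermions, take a colour-singlet fermion–antifermion pair with equal helicities and flavour wave function proportional to $Y(x)$. Only $s$-channel scalar exchange contributes to its elastic amplitude, and all scalars contribute with the same sign. Hence $|a_0|\ge N_c\|Y(x)\|_F^2/(16\pi)$. The two conditions give

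$$
g^2\le\frac{16\pi}{3},\qquad y^2\le\frac{8\pi}{N_c}. \tag{19}
$$

At these limits, $F\simeq230$ for leptons and $F\simeq93$ for quarks. For $y=g=1$ one finds $F\simeq2.43$. Table 1 shows the resulting values.

| $f$ | $m_f$ [GeV] | $\Lambda_f$ [TeV], $y=g=1$ | $\Lambda_f$ [TeV], Eq. (19) | bound on $\delta$ for $M=10$ TeV, $y=g=1$ |
|---|---|---|---|---|
| $e$ | $5.11\times10^{-4}$ | 270 | 2600 | 750 |
| $\mu$ | 0.1057 | 19 | 180 | 3.6 |
| $\tau$ | 1.777 | 4.5 | 44 | 0.22 |
| $u$ | 0.0012 | 170 | 1100 | 320 |
| $d$ | 0.0027 | 120 | 720 | 140 |
| $s$ | 0.053 | 26 | 160 | 7.2 |
| $c$ | 0.62 | 7.6 | 47 | 0.62 |
| $b$ | 2.8 | 3.6 | 22 | 0.14 |
| $t$ | 165 | 0.55 | 3.1 | 0.0032 |

*Table 1: The scale $\Lambda_f$ of Eq. (5) and the bound on $\delta=|\kappa_f-1|$ from Eq. (4), to two significant figures. The quark masses are indicative electroweak-scale values, and running to the scale $M$ is not included.*

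The optimality claim refers to fixed $y$ and $g$. Other partial waves, or other experimental data, may exclude the extremal models, and would then strengthen the limits further.

### 6.2 Yukawa outlook

What precision, then, should one aim for? Choose a mass $M$ and the largest couplings that one wishes to consider. A measurement coarser than the right-hand side of Eq. (4) cannot see a tree-level effect from any theory in our class whose new particles lie above $M$. For the light fermions, a measurement appreciably finer than this does test some such theories.

The answer varies greatly with the fermion. Ref. [1] proposes 20% on a squared coupling, that is $\delta\simeq0.1$, as a minimal goal. For $y,g\le1$, a deviation of that size would require a new particle below about 2.2 TeV if it were found in the top coupling. For the muon, the corresponding figure is about 59 TeV. To probe 10 TeV at this coupling strength, one needs a precision of 0.3% or better for the top quark, while about 20% begins to do so for the $\tau$. For a statistically limited measurement, Eq. (5) also supplies the coefficient in the fourth-root dependence of mass reach on luminosity noted in Ref. [1].

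The result has definite limits. It does not cover loop-induced deviations, which can be important for light fermions [14]. Nor does it cover extended gauge groups, strongly coupled sectors, or expectation values for hypercharged multiplets other than doublets. Each of these would require a further argument.

## 7 Conclusions

A measurement of a Yukawa coupling tests a basic interaction of the SM, and it also constrains the spectrum beyond it. For the theories considered here, Eq. (4) makes that constraint precise, independently of the number and representations of the new fields. The key observation is that a stable vacuum and its image under the centre of $SU(2)_L$ together control the relevant cubic scalar couplings.

Should a deviation be observed, Eq. (5) would give a ceiling on the mass of a particle with known charge and colour assignments: either a neutral colourless scalar or a partner of the fermion in question. The models of section 5 show that, for the light fermions and at given coupling strength, the leading coefficient of that ceiling cannot be lowered without further assumptions.
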